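# Group gradings on Brauer graph algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bogdanic proved that a basic Brauer tree algebra has a unique ℤ-grading up to graded Morita equivalence and rescaling. We classify its gradings by an arbitrary group, in every characteristic. More generally, in characteristic different from 2 we classify up to isomorphism all group gradings on all Brauer graph algebras, apart from those of five small graphs. In characteristic 2 the classification is complete for gradings with graded radical, and we determine where other gradings can occur. We also compute the outer automorphism groups.

## 1. Introduction

Throughout, $k$ is an algebraically closed field of characteristic $p\ge0$ and $G$ is any group. Two $G$-gradings on an algebra are *isomorphic* if an algebra automorphism carries one to the other. If $p=0$, every finite group counts as a $p'$-group.

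**Previous results.** Let $A$ be a basic Brauer tree algebra with exceptional multiplicity $m$. Bogdanic [B1] proved that the outer automorphisms fixing the simple modules form the group $\operatorname{Aut}(k[x]/(x^{m+1}))$. Using Rouquier's correspondence between ℤ-gradings and cocharacters [R], he deduced the uniqueness theorem above. The strongest subsequent results known to me are these.

- Bogdanic [B2] classified ℤ-gradings on blocks with dihedral defect groups.
- For non-local Brauer graph algebras other than "caterpillars", Antipov and Zvonareva [AZ] showed that a maximal torus of $\operatorname{Out}^0(A)$ has rank $\#\text{edges}-\#\text{vertices}+2$. The Lie algebra $\mathrm{HH}^1(A)$ is described in [CSS] and [LX], under restrictions on the multiplicities or the characteristic.
- Green, Schroll and Snashall [GSS] and Asashiba [A] constructed coverings of Brauer graph algebras from $G$-valued weights on the arrows.
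- Gradings by arbitrary groups were classified for the one-edge Brauer tree algebra $k[x]/(x^p)$ by Cibils, Redondo and Solotar [CRS]. For related work on incidence algebras see [SSY].

**What is new.** Maximal tori do not detect gradings by non-abelian groups, or gradings for which the idempotents or the radical are not homogeneous. All of these occur already for Brauer trees.

- Theorems A and B classify gradings on Brauer graph algebras with no hypothesis on $G$.
- Theorem C is the resulting explicit list for Brauer trees. Its case $G=\mathbb Z$ is Bogdanic's uniqueness theorem.
- Theorem D determines the whole group $\operatorname{Out}(A)$, where [AZ] gives its rank.

Two cases are left open: five graphs whose algebras have dimension at most 16, and the characteristic 2 gradings in Theorem A(b). Neither involves a Brauer tree.

## 2. Statements

### Brauer graph algebras

A Brauer graph $\Gamma$ consists of a finite set $H$ of half-edges, a permutation $\sigma$ and a fixed-point-free involution $\iota$ that together act transitively on $H$, and multiplicities $m_v\ge1$. The vertices $v\in\mathcal V$ are the $\sigma$-orbits. The edges $[h]\in E$ are the $\iota$-orbits. The faces are the orbits of $\rho=\iota\sigma$, and a face of size one or two is a *monogon* or *bigon*. For $h\in v$ put $\ell(h)=m_v|v|$. The group $\operatorname{Aut}\Gamma$ consists of the permutations of $H$ that commute with $\sigma,\iota$ and preserve $\ell$.

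The quiver $Q$ has vertex set $E$ and arrows $a_h:[h]\to[\sigma h]$. Paths are composed from left to right, and $a_h^{(n)}=a_ha_{\sigma h}\cdots a_{\sigma^{n-1}h}$. The algebra $A=A_\Gamma$ is $kQ$ modulo
$$a_ha_{\rho h}=0,\qquad a_h^{(\ell(h))}=a_{\iota h}^{(\ell(\iota h))}=:s_{[h]}.$$
We keep the redundant arrows $a_h=s_{[h]}$ with $\ell(h)=1$.

The standard basis consists of the idempotents $e_i$, the socle elements $s_i$, and the paths $a_h^{(n)}$ with $1\le n<\ell(h)$. The linear form equal to 1 on the $s_i$ and 0 on the other basis elements is symmetrising. Write $J$ for the radical.

Call $\Gamma$ *small* if it is one of the following six graphs:

- a single edge with multiplicities $(1,1)$ or $(2,2)$;
- a path with two edges and multiplicities $(2,1,2)$;
- a cycle with 1, 2 or 4 edges and all multiplicities 1.

The first gives $k[x]/(x^2)$, whose gradings with graded radical are classified by $\deg x\in G$.

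A *Brauer tree of type $(m,e)$* is a tree with $e$ edges in which one vertex has multiplicity $m$ and all others have multiplicity 1. It is the *Brauer star* if every edge meets that vertex.

**Theorem A.** *Suppose $A$ is $G$-graded and $J$ is not graded. Then $p>0$, $G$ has an element of order $p$, and one of the following holds.*

*(a) $\Gamma$ is the Brauer star of type $(m,e)$. The support of the grading is a subgroup $L\cong C_{p^a}\rtimes C_e$ with faithful action, where $a\ge1$ and $p^a\mid em+1$.*

*(b) $p=2$, and $\Gamma$ has a monogon or is a triangle.*

*For the Brauer star, every subgroup $L\le G$ as in (a) is the support of exactly one isomorphism class of gradings with non-graded radical.*

The group algebras of the dihedral group of order 8 and of $A_4$ show that both parts of (b) occur.

### Gradings with graded radical

An *affine structure* on a finite set $X$ is a subgroup $M\le(k^\times)^X$, containing the constants, such that $k^X$ is the direct sum of the distinct lines $k\mu$, $\mu\in M$. Then $k^X$ is the group algebra of $M/k^\times$, which is therefore an abelian $p'$-group. A base point $h_0$ identifies $X$ with its character group, by $h\mapsto(\mu\mapsto\mu(h)/\mu(h_0))$.

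A *$G$-datum* on $\Gamma$ consists of:

- a partition of $H$ into *blocks*, permuted by $\sigma$ and $\iota$, with $\ell$ constant on each block;
- for each block $X$, an affine structure $M_X$, a homomorphism $d_X:M_X\to G$ with kernel $k^\times$, and an element $g_X\in G$;
- a function $\varphi:H\to k^\times$.

Put
$$q(h)=q_\varphi(h)=\prod_{0\le j<\ell(h)}\varphi(\sigma^jh),\qquad c_X=\frac{q}{q\circ\iota}\Big|_X,\qquad z_X=g_Xg_{\sigma X}\cdots g_{\sigma^{\ell(X)-1}X}.$$
We require:

- **(D1)** If $\mu\in M_{\iota X}$, then $\mu\circ\iota\in M_X$ and $d_X(\mu\circ\iota)=d_{\iota X}(\mu)$.
- **(D2)** If $\mu\in M_{\sigma X}$, then $\mu\circ\sigma\in M_X$ and $d_X(\mu\circ\sigma)=g_Xd_{\sigma X}(\mu)g_X^{-1}$.
- **(D3)** $c_X\in M_X$ and $z_X=d_X(c_X)z_{\iota X}$.

Let $T=\{t\in(k^\times)^H:q_t\text{ is constant}\}$. Two data are *equivalent* if they are related by the following moves:

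- **(E1)** Replace $(\varphi|_X,g_X)$ by $(\mu\varphi|_X,d_X(\mu)g_X)$, for one block $X$ and some $\mu\in M_X$.
- **(E2)** Multiply $\varphi$ by an element of $T$.
- **(E3)** Transport the datum by an element of $\operatorname{Aut}\Gamma$.

**Theorem B.** *Let $\Gamma$ not be small. A $G$-datum defines a $G$-grading on $A$ in which*
$$\deg\sum_{h\in X}\mu(h)\varphi(h)a_h=d_X(\mu)g_X,\qquad \deg\sum_{i\in[X]}\nu(i)e_i=d_X(\tilde\nu).$$
*Here $\mu\in M_X$, and $\nu$ is any function on $[X]\subseteq E$ whose pullback $\tilde\nu$ lies in $M_X$. This gives a bijection from equivalence classes of $G$-data to isomorphism classes of $G$-gradings with graded radical.*

Given a grading, write $1=\sum f_Y$ as a sum of primitive orthogonal idempotents of $A_1$. This decomposition is unique up to conjugacy in $A_1$. For elements $n_Y\in G$, the *shifted* grading gives $f_YA_gf_{Y'}$ degree $n_Ygn_{Y'}^{-1}$. Extending the definition in [B1], we call two gradings on $A$ *graded Morita equivalent* if one is isomorphic to a shift of the other.

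Put $r=|E|-|\mathcal V|+1$.

**Corollary.** *Let $G$ be torsion-free and $\Gamma$ not small. The isomorphism classes of $G$-gradings are the $\operatorname{Aut}\Gamma$-orbits of arrow weights $H\to G$ for which the defining relations are homogeneous. The graded Morita classes are the $\operatorname{Aut}\Gamma$-orbits of conjugacy classes of homomorphisms $\pi_\Gamma\to G$, where*
$$\pi_\Gamma=\langle z,\ c_v\ (v\in\mathcal V),\ x_1,\dots,x_r\mid z\text{ central},\ c_v^{m_v}=z\rangle .$$

### Brauer trees

**Theorem C.** *Let $\Gamma$ be any Brauer tree of type $(m,e)$, in any characteristic. The graded Morita classes of $G$-gradings on $A$ correspond bijectively to the $G$-conjugacy classes of the following objects.*

*(I) Triples $(K,Kg,\chi)$. Here $K\le G$ is an abelian $p'$-group whose order is the order of some automorphism of $\Gamma$ fixing a vertex, $g\in N_G(K)$, and $\chi$ is a character of $C_K(g)$. We require that for one, equivalently every, extension $\tilde\chi\in\widehat K$ of $\chi$, the permutation*
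$$\xi\mapsto\tilde\chi\,\xi^g,\qquad \xi^g(\kappa)=\xi(g\kappa g^{-1}),$$
*is transitive on $\widehat K=\operatorname{Hom}(K,k^\times)$.*

*(II) If $p\ne2$, $e>1$ and some automorphism of $\Gamma$ reverses an edge: commuting pairs $(\kappa,z)$ in $G$ with $\kappa$ of order 2.*

*(III) If $\Gamma$ is the Brauer star: the subgroups in Theorem A(a).*

If $G$ is torsion-free, or if $e>1$ and $\operatorname{Aut}\Gamma=1$, the list is just the set of conjugacy classes of $G$. For $G=\mathbb Z$ this is Bogdanic's theorem.

For a non-abelian example, let $p\neq2$ and let $\Gamma$ have a rotation of order 4. Take $G$ dihedral of order 8, $K$ a Klein four-subgroup, $g\notin K$ and $\chi\ne1$. This is a triple of type (I).

### Outer automorphisms

Let $f_1,f_2$ be the numbers of monogons and bigons. Put $f=f_1+f_2$ if $p\ne2$, and $f=2f_1+f_2$ if $p=2$. Let
$$\mathcal H=\Big\{(\theta_v)\in\prod_v\operatorname{Aut}\big(k[x]/(x^{m_v+1})\big):\ \theta_v'(0)^{m_v}\text{ is independent of }v\Big\},$$
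where $\theta_v'(0)$ is the coefficient of $x$ in $\theta_v(x)$.

**Theorem D.** *Suppose $\Gamma$ is not small, and that $|E|\ge3$ or $f=0$. Then, as groups,*
$$\operatorname{Out}(A)\cong\Big(k^f\rtimes\big((k^\times)^r\times\mathcal H\big)\Big)\rtimes\operatorname{Aut}\Gamma .$$

For a Brauer tree with at least two edges, $f=r=0$ and $\mathcal H=\operatorname{Aut}(k[x]/(x^{m+1}))$, as in [B1].

## 3. Two preliminary lemmas

**Lemma 3.1.** *Let $\Gamma$ not be small.*

1. *Distinct arrows $a_h,a_{h'}$ with $\ell(h)=\ell(h')\le2$ are not parallel.*
2. *If $\rho^2h=h$, then $\ell(h)$ and $\ell(\rho h)$ are not both 2.*
3. *If $\ell\equiv2$, distinct vertices of $Q$ have distinct sets of out-neighbours.*

*Proof.* A graph with $\ell\equiv2$ is a cycle with multiplicities 1 or a path with multiplicities $(2,1,\dots,1,2)$. Its quiver is the double of a cycle, or the double of a path with a loop added at each end. This gives (3) by inspection.

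If (1) fails with $\ell=1$, then $\Gamma$ is the edge $(1,1)$. If (1) fails with $\ell=2$, or if (2) fails, then $\sigma\iota h=\iota\sigma h$. Hence $H=\{h,\sigma h,\iota h,\iota\sigma h\}$ and $\ell\equiv2$, so $\Gamma$ is small. ∎

We use the graded Wedderburn–Artin theorem ([NV, Chapter 2], [EK, Chapter 2]). It says that a finite-dimensional graded $k$-algebra, modulo its largest nilpotent graded ideal, is a graded product of matrix algebras over twisted group algebras of finite subgroups of $G$.

**Lemma 3.2.** *Let $C$ be a finite-dimensional $G$-graded algebra whose simple modules are one-dimensional, and let $N$ be its largest nilpotent graded ideal. Then $C/N\cong\prod kL_j$ as graded algebras. Each $L_j\le G$ is a finite group $P_j\rtimes K_j$, with $P_j$ a $p$-group (trivial if $p=0$) and $K_j$ an abelian $p'$-group. The radical of $C$ is graded if and only if all $P_j$ are trivial.*

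*Proof.* Each factor has a one-dimensional module, so its matrix size is 1 and its cocycle is trivial. The common kernel $P_j$ of the simple $kL_j$-modules consists of unipotent elements, and $L_j/P_j$ is an abelian $p'$-group. Apply the Schur–Zassenhaus theorem. Finally, the radical is graded exactly when $C/N$ is semisimple. ∎

We shall often use that a graded module over a naturally graded group algebra is free.

## 4. Proof of Theorem A

Suppose $J$ is not graded, and write $\bar A=A/N=\prod kL_j$ as in Lemma 3.2. Some $P_j$ is non-trivial, which gives the first assertion. Assume from now on that (b) fails.

**Step 1: $\bar A$ is indecomposable.** Let $C$ be an indecomposable direct factor of some $kL_j$ with $P_j\ne1$. It is symmetric, and its indecomposable projective modules have dimension $|P_j|$. Put $Y=\{i:e_i\bar A\subseteq C\}$.

Suppose $Y\ne E$. Since $Q$ is strongly connected, there is an arrow $a_h$ with $[h]\notin Y$ and $i=[\sigma h]\in Y$. Then $a_h\in N\setminus J^2$. The right $\bar A$-module $N/N^2$ is graded, hence projective. The map
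$$e_i\bar A\to N/N^2,\qquad x\mapsto a_hx$$
does not land in the radical, so it is split injective. As $a_ha_{\rho h}=0$, we get $a_{\rho h}\in N$.

Thus $e_i\bar A$ has basis $e_i,a_{\sigma h}^{(1)},\dots,a_{\sigma h}^{(n)}$, where $n=|P_j|-1$. The last element spans its socle, so a symmetrising form of $C$ does not vanish on it.

If $n\ge2$, symmetry of the form gives $a_{\sigma^nh}a_{\sigma h}\ne0$. Hence $\sigma^nh=h$, and $a_{\sigma h}^{(n)}$ contains the factor $a_h\in N$, a contradiction. If $n=1$, then $p=2$, and symmetry shows that $a_{\sigma h}$ is a loop. Since $\sigma h\ne h$, the set $\{\sigma h\}$ is a monogon, which was excluded.

So $\bar A=kL$ is indecomposable, with $L=P\rtimes K$ and $|K|=|E|$. The central $p'$-subgroup $C_K(P)$ is then trivial. Hence $K$ acts faithfully on $P$, and so also on the Frattini quotient $P/\Phi(P)$.

**Step 2: $P$ is cyclic.** Every layer $e_iJ^n/e_iJ^{n+1}$ has dimension at most 2. The same is therefore true of the radical layers of $k[P/\Phi(P)]$. If $P$ is not cyclic, this forces $P/\Phi(P)=C_2^2$ and $|K|\in\{1,3\}$.

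If $|K|=1$, then $\Gamma$ has one edge. It is not a loop, as there are no monogons. The two arrows thus have product zero. But two generators of the radical of $k[C_2^2]$ have non-zero product, a contradiction.

If $|K|=3$, then $A$ maps onto $kA_4$. The quiver of $kA_4$ has an arrow $i\to j$ for all $i\ne j$, and every path $i\to j\to i$ is non-zero. These are all six arrows of $Q$, so $\sigma$ is a fixed-point-free involution. Then $\Gamma$ is a triangle, which was excluded.

Write $P=\langle\pi\rangle$. By faithfulness, $K=\langle\kappa\rangle$ is cyclic of order $e=|E|$ dividing $p-1$.

**Step 3: $\Gamma$ is the Brauer star.** Let $I=\bigoplus_g(J^2\cap A_g)$. This is a graded ideal with $N^2\subseteq I\subseteq N$. Put $\tilde A=A/I$, $\tilde J=J/I$ and $M=N/I$. Then $M^2=0$, and $\tilde J^2$ contains no non-zero homogeneous element.

The homogeneous lifts to $\tilde A$ of the elements of $L$ form a group extension of $L$ by $1+M_1$. If $u$ lifts $\pi$, then $u^{|P|}-1=(u-1)^{|P|}$ is homogeneous and lies in $\tilde J^2$, so it vanishes. The extension therefore splits over $P$. It splits over $L$, since restriction $H^2(L,M_1)\to H^2(P,M_1)$ is injective. So we may write $\tilde A=kL\oplus M$.

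Put $x=\pi-1$ and $\mathfrak j=J(kL)=x\,kL=kL\,x$. Regard $M$ as a $P\times P$-module. Its radical is $xM+Mx$, and $\tilde J^2=\mathfrak j^2\oplus\operatorname{rad}M$. We claim that
$$y\in M,\quad xy\in\operatorname{rad}^2M\quad\Longrightarrow\quad y\in\operatorname{rad}M.\tag{1}$$

Let $D_g\le P\times P$ be the stabiliser of a degree $g$. It acts trivially on $M_g$, because it changes each element by a homogeneous element of $\tilde J^2$. So $M$ is a direct sum of modules $k[(P\times P)/D_g]$. The left factor $P$ embeds in the abelian group $(P\times P)/D_g$, whose exponent is $|P|$. Its generator is therefore outside the Frattini subgroup. Thus $x$ is outside the square of the radical of this local group algebra, which proves (1).

Fix $i\in E$. As $\mathfrak je_i/\mathfrak j^2e_i$ is one-dimensional, some arrow $\alpha=a_h$ ending at $i$ generates $\mathfrak je_i$ modulo $M$. Choose $\gamma\in kL$ with $\gamma\alpha=xe_i+y$, where $y\in M$.

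Suppose $\ell(\rho h)\ge2$. Then $\beta=a_{\rho h}\notin\tilde J^2$. Write $\beta=\beta'+\beta''\in kL\oplus M$. From $\gamma\alpha\beta=0$ we get
$$x\beta'=0,\qquad x\beta''=-y\beta'.$$
If $|P|\ge3$, the first equation gives $\beta'\in\mathfrak j^2$. The second equation and (1) then give $\beta''\in\operatorname{rad}M$. Hence $\beta\in\tilde J^2$, a contradiction.

If $|P|=2$, then $e=1$, $A$ is commutative, and $\alpha^2=0$ in $\tilde A$. Subtract from $\beta$ a multiple of $\alpha$ so that $\beta'=0$. We still have $\alpha\beta=0$ and $\beta\notin\tilde J^2$, and the same contradiction follows.

So every edge has a half-edge with $\ell=1$, and $\Gamma$ is the Brauer star of some type $(m,e)$.

**Step 4: the gradings on the star.** We have $\dim J/J^2=e=\dim\mathfrak j/\mathfrak j^2$, so $N\subseteq J^2$. The subalgebra $\bigoplus_{g\in L}A_g$ maps onto $A/J^2$, and hence equals $A$. Every $A_g$ with $g\in L$ contains a unit. So $R=\bigoplus_{g\in P}A_g$ has dimension $em+1=|P|\dim A_1$. This proves (a).

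Choose a homogeneous lift $w$ of $\kappa$. The element $w^e$ has degree 1 and $p$-power order. After multiplying $w$ by a power of it, we have $w^e=1$. Then $A=R\rtimes\langle w\rangle$, the algebra $R$ is local, and $J^n=J(R)^nA$. Thus $J(R)/J(R)^2$ is one-dimensional and $R\cong k[X]/(X^{em+1})$.

Let $\omega\in\mathbb Z_p^\times$ be the root of unity of order $e$ with $\kappa\pi\kappa^{-1}=\pi^\omega$. The homogeneous elements of $1+J(R)$ form an abelian group of $p$-power exponent, and the degree map sends it equivariantly onto $P$. Since $e\mid p-1$, this group is the direct product of its eigenspaces for $w$. So it contains an element $y$ of degree $\pi$ with $wyw^{-1}=y^\omega$. Reduction to $kP$ shows that $y-1$ generates $J(R)$. Therefore
$$A=k[y]/\big((y-1)^{em+1}\big)\rtimes\langle w\rangle,\quad wyw^{-1}=y^\omega,\quad \deg y=\pi,\quad\deg w=\kappa.\tag{2}$$
The elements $\pi,\kappa$ can be fixed in advance for each $L$, so uniqueness follows.

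Conversely, if $|P|$ divides $em+1$, then $(y-1)^{em+1}$ is a power of $y^{|P|}-1$, and (2) defines a graded algebra. Its radical contains $y-1$ and so is not graded. Choose a generator $X$ of the ideal $(y-1)$ that is an eigenvector for $w$. Its eigenvalue is a primitive $e$-th root of unity. So (2) is the path algebra of an oriented $e$-cycle modulo the paths of length $em+1$, which is the Brauer star algebra. ∎

## 5. Linearising a grading

In Sections 5 and 6, $\Gamma$ is not small.

Give $a_h$ the *weight* $1/\ell(h)$. The relations are homogeneous, so $A=\bigoplus_tA^t$ for finitely many rational numbers $t\in[0,1]$. Put
$$S=A^0,\qquad F^t=\bigoplus_{u\ge t}A^u,\qquad V(\ell)=\bigoplus_{\ell(h)=\ell}ka_h,\qquad V=\bigoplus_\ell V(\ell).$$
Call a $G$-grading *linear* if every $A^t$ is $G$-graded. The first observation is that the filtration $F$ is intrinsic. We write $\operatorname{Ann}$ for the left annihilator.

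**Lemma 5.1.** *For $0<t\le1$ and $\ell\ge2$,*
$$F^t=\sum_{a\ge1,\ b\ge0,\ a/(a+b)\ge t}J^a\cap\operatorname{Ann}(J^{b+1}),\qquad V(\ell)=A^{1/\ell}\cap\operatorname{Ann}(J^\ell).$$
*Thus each $F^t$ is preserved by all automorphisms, and is $G$-graded whenever $J$ is.*

*Proof.* The ideal $J^a$ is spanned by basis elements, and contains a non-socle path $a_h^{(n)}$ exactly when $n\ge a$. The ideal $\operatorname{Ann}(J^{b+1})$ is the orthogonal complement of $J^{b+1}$. The basis element dual to $a_h^{(n)}$ is $a_{\sigma^nh}^{(\ell(h)-n)}$. So this ideal is also spanned by basis elements. It contains all the $s_i$, and it contains a non-socle path $a_h^{(n)}$ exactly when $\ell(h)-n\le b$.

The two inequalities imply $n/\ell(h)\ge a/(a+b)$. Conversely, $a_h^{(n)}$ occurs in the summand $(a,b)=(n,\ell(h)-n)$, and $s_i$ occurs in the summand $(1,0)$. This proves the first formula.

If $n/\ell(h)=1/\ell$, then $\ell(h)-n=n(\ell-1)$. This is at most $\ell-1$ only for $n=1$, which proves the second. ∎

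Let $\operatorname{Aut}^+A$ be the group of automorphisms acting trivially on $\operatorname{gr}_FA$. The *leading term* of a non-identity element $\psi$ is the lowest-weight component of $\psi-1$. It is a derivation.

For $\ell(h)\ge2$ put $a_h^*=a_{\sigma h}^{(\ell(h)-1)}$, so that $a_ha_h^*=s_{[h]}$ and $a_h^*a_h=s_{[\sigma h]}$. Consider the following assignments $D$. Each is zero on $S$ and on all arrows not mentioned.

- **(i)** $a_h\mapsto a_h^{(j|v|+1)}$, for $h\in v$ and $1\le j<m_v$. Call this $D_{h,j}$.
- **(ii)** $a_h\mapsto a_{\rho h}^*$ and $a_{\rho h}\mapsto-a_h^*$, for a bigon $\{h,\rho h\}$ with $\ell(h),\ell(\rho h)\ge2$.
- **(iii)** $a_h\mapsto s_{[h]}$, for a monogon $\{h\}$.
- **(iv)** $a_h\mapsto a_h^*$, for a monogon $\{h\}$, when $p=2$.

Each has positive weight. For (ii) and (iv) the weight is $1-1/\ell(h)-1/\ell(\rho h)$, which is positive by Lemma 3.1(2).

For $c\in k$, the substitution $a\mapsto a+cD(a)$ on arrows defines an element of $\operatorname{Aut}^+A$. Indeed, it does not change paths of weight 1, so only the relations $a_ha_{\rho h}=0$ need checking. This is immediate for (i) and (iii). For (ii) and (iv), the terms linear in $c$ cancel, and the quadratic term has weight greater than 1. In particular each $D$ is a derivation.

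The next proof is a parallel-path computation in the style of [CSS] and [LX]. We need it in all characteristics.

**Lemma 5.2.** *Every derivation of weight $t>0$ is a linear combination of inner derivations and derivations (i)–(iv), all of weight $t$. If it is non-zero, it is the leading term of an element of $\operatorname{Aut}^+A$.*

*Proof.* The second assertion follows from the first. An inner derivation given by $u\in A^t$ is realised by conjugation by $1\pm u$, and terms of weight $t$ add under composition.

Since $S$ is separable, we may subtract an inner derivation and assume $D(S)=0$. Then $D(a_h)$ is a combination of basis elements parallel to $a_h$, and
$$D(a_h)a_{\rho h}+a_hD(a_{\rho h})=0.\tag{3}$$
In a given weight, at most one basis element survives right multiplication by a given arrow, and likewise on the left.

Suppose $D(a_h)$ contains a non-socle path $w$ that does not end in $a_h$. Then $wa_{\rho h}\ne0$. By (3), $wa_{\rho h}=a_hw'$ for a path $w'$ occurring in $D(a_{\rho h})$ with the opposite coefficient. Similarly, any non-socle path $w'$ in $D(a_{\rho h})$ that does not begin with $a_{\rho h}$ belongs to such a pair. There are two possibilities.

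- The paths $wa_{\rho h}$ and $a_hw'$ coincide in $Q$. Then $w=a_hu$ and $w'=ua_{\rho h}$ for a cycle $u$ of weight $t$. On arrows, the inner derivation $a\mapsto au-ua$ has exactly these two terms.
- They are the two different paths representing $s_{[h]}$. Comparing last arrows gives $\rho h=\sigma^{-1}\iota h$, that is, $\rho^2h=h$. Also $w=a_{\rho h}^*$ and $w'=a_h^*$. If $\rho h\ne h$, these terms form a multiple of (ii). If $\rho h=h$, the coefficient equals its own negative, so $p=2$ and we have (iv).

In each case we can remove these terms without changing any others. What remains in $D(a_h)$ are paths beginning and ending with $a_h$, which are of type (i), and possibly $s_{[h]}$. The latter occurs only if $a_h$ is a loop with $\ell(h)\ge2$. It is of type (i) if $\sigma h=h$, and of type (iii) if $\sigma h=\iota h$. ∎

**Proposition 5.3.** *Every $G$-grading with graded radical is isomorphic to a linear one.*

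*Proof.* By Lemma 5.1, $A'=\operatorname{gr}_FA$ inherits a $G$-grading. The weight decomposition identifies the algebra $A'$ with $A$, and this new grading is linear.

Consider pairs of filtered maps $\phi,\eta:A'\to A$ that induce the identity on $\operatorname{gr}_F$, where $\phi$ is an algebra isomorphism and $\eta$ is a linear map preserving $G$-degrees. Such pairs exist: take $\phi=\mathrm{id}$, and obtain $\eta$ from $G$-graded complements in the filtration. It suffices to find a pair with $\phi=\eta$.

If $\phi\neq\eta$, let $R$ be the lowest-weight component of $\phi-\eta$, viewed as an endomorphism of $A'$ of weight $t>0$. Write $R=R_1+R'$, where $R_1$ preserves $G$-degrees and $R'(A'_g)\subseteq\bigoplus_{g'\ne g}A'_{g'}$. Replace $\eta$ by $\eta(1+R_1)$. We may then assume $R=R'$.

Let $a,b\in A'$ have weights $u,u'$ and degrees $g,g'$. Since $\phi$ is multiplicative, $\eta(a)\eta(b)-\eta(ab)$ lies in $F^{u+u'+t}$, and its class in weight $u+u'+t$ is
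$$R(ab)-R(a)b-aR(b).$$
This class is homogeneous of degree $gg'$, because $\eta$ preserves degrees. But none of the three displayed terms has a component of degree $gg'$. So the class is zero, and $R$ is a derivation.

By Lemma 5.2 there is an automorphism $\psi=1+R+(\text{higher weights})$. Replacing $\phi$ by $\phi\psi^{-1}$ removes the weight $t$ component of $\phi-\eta$. Only finitely many weights occur, so repeating this yields $\phi=\eta$. ∎

## 6. Proof of Theorem B

Let $B=k^H$ act on $V$ by $b\,a_h=b(h)a_h$ and $a_h\cdot b=b(\sigma h)a_h$. We identify $S$ with the $\iota$-invariant functions in $B$. The tensor algebra $T_B(V)$ contains the subalgebra
$$\mathcal O=S\oplus\bigoplus_{n\ge1}V^{\otimes_Bn}\cong kQ/(a_ha_{\rho h}).$$
This is the usual description of a ribbon graph order inside a hereditary order. We have $A=\mathcal O/(Z)$, where $Z$ is spanned by the differences $a_h^{(\ell(h))}-a_{\iota h}^{(\ell(\iota h))}$.

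### From a datum to a grading

The maps $d_X$ grade $B$. By (D1), $\iota$ preserves degrees, so $S$ is graded. Give $y_X=\sum_{h\in X}\varphi(h)a_h$ degree $g_X$. By (D2) this makes $V$ a graded $B$-bimodule. So $\mathcal O$ is graded, and
$$w_X=y_Xy_{\sigma X}\cdots y_{\sigma^{\ell(X)-1}X}=\sum_{h\in X}q(h)a_h^{(\ell(h))}$$
has degree $z_X$.

If $\iota X\ne X$, the part of $Z$ over $[X]$ is spanned by the elements
$$\mu w_X-\big((\mu c_X)\circ\iota\big)w_{\iota X},\qquad\mu\in M_X.$$
They are homogeneous by (D1) and (D3).

If $\iota X=X$, then (D3) makes $c_X$ constant, hence equal to $\pm1$. The corresponding part of $Z$ is $\{bw_X:b\circ\iota=-c_Xb\}$, which is graded by (D1).

Thus $A$ acquires the stated grading, and it is linear. Move (E1) only changes the homogeneous generator $y_X$, not the grading.

### From a linear grading to a datum

Fix a linear grading. By Lemma 3.2, $S=\prod_YkK_Y$, where the sets $Y$ partition $E$ and each $K_Y$ is an abelian $p'$-group. Let $f_Y$ be the corresponding idempotents.

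The spaces $V(\ell)$ with $\ell\ge2$ are graded by Lemma 5.1. By freeness over $kK_Y$, the dimension of $e_i\sum_{\ell\ge2}V(\ell)$ is constant on each $Y$. The space $V(1)$ is the sum of the $f_YA^1$ for which this dimension is 1, so it is graded too.

Grade $\operatorname{End}_k(V)$ by saying that $\phi$ has degree $g$ if $\phi(V_{g'})\subseteq V_{gg'}$ for all $g'$.

**Lemma 6.1.** *The left action makes $B$ a graded subalgebra of $\operatorname{End}_k(V)$. For this grading, $V$ is a graded $B$-bimodule.*

*Proof.* For the first assertion it suffices to split $V$ into graded subspaces spanned by arrows, on each of which the diagonal operators form a graded algebra.

Let $\ell\ge3$. The products $a_ha_{\sigma h}$ with $\ell(h)=\ell$ are linearly independent, and all other products of two arrows in $V(\ell)$ vanish. Hence the diagonal operators on $V(\ell)$ are exactly those $\phi$ for which there is a linear operator $\psi$ on $V(\ell)$ with
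$$x\,\phi(y)=\psi(x)\,y\qquad(x,y\in V(\ell)).\tag{4}$$
Write $\psi=\sum\psi_g$, where $\psi_g$ multiplies degrees by $g$ on the right. For homogeneous $x,y$, comparing degrees in (4) gives $x\phi_g(y)=\psi_g(x)y$. So each component $\phi_g$ is diagonal.

Now let $\ell\le2$. Consider a non-zero piece $M=f_YV(\ell)f_{Y'}$, and write $K=K_Y$, $K'=K_{Y'}$. It is free of rank at most 2 on each side. By Lemma 3.1(1), its sub-bimodules are spanned by arrows. For a graded sub-bimodule of left rank 1, the diagonal algebra is the image of $kK$. For one of right rank 1, it is the algebra of right $kK'$-endomorphisms. Both algebras are graded.

It remains to treat the case where both ranks of $M$ are 2. Then $\ell=2$ and $|K|=|K'|$. The permutation $\sigma$ interchanges the sets of half-edges over $Y$ and over $Y'$. So $E=Y\cup Y'$ and $\ell\equiv2$. Let $g$ be in the support of $M$.

Suppose $KgK'\ne Kg$. Then $M$ is supported on $KgK'$ with one-dimensional components, and $K_0=K\cap gK'g^{-1}$ has index 2 in $K$. Choose $0\ne y\in M_g$. Moving elements of $K_0$ across $y$ defines an algebra map $kK_0\to kK'$, and comparing dimensions gives
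$$M\cong kK\otimes_{kK_0}kK'.$$
Two characters of $K$ with the same restriction to $K_0$ are then vertices of $Q$ with the same out-neighbours. This contradicts Lemma 3.1(3).

So $gK'g^{-1}=K$ for every $g$ in the support. The abelian $p'$-group $K'$ acts on $M_g$ by $y\mapsto(g\kappa g^{-1})^{-1}y\kappa$. Take an eigenbasis of $M_g$ for one $g$ in each coset $Kg$ of the support. This splits $M$ into graded sub-bimodules $kKy$ of left rank 1, and proves the first assertion.

For the right action, let $x\in V(\ell)$ and $b\in B$ be homogeneous. If $\ell\ge2$, then $(x\cdot b)y=x(by)$ for all $y\in V(\ell)$. So each component of $x\cdot b$ of degree other than $\deg(x)\deg(b)$ annihilates $V(\ell)$. Such a component is zero, since $a_ha_{\sigma h}\ne0$. On $V(1)$, the element $b$ acts on both sides as an element of $S$ of the same degree. ∎

By Lemma 3.2, $B=\prod_Xk^X$ is a product of naturally graded group algebras. This defines the blocks $X$. Let $M_X$ be the group of homogeneous units of $k^X$, and let $d_X$ be the degree map. The projections onto the $V(\ell)$ have degree 1, so $\ell$ is constant on blocks.

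Choose a homogeneous generator $y_X=\sum_{h\in X}\varphi(h)a_h$ of the free $k^X$-module $1_XV$, and let $g_X$ be its degree. We verify the three conditions.

*(D1).* The algebra $S$ is a graded subalgebra of $B$, and $f_YB$ has rank 2 over $kK_Y$. One possibility is that $f_YB$ consists of two blocks, each identified with $kK_Y$ as a graded algebra. Then $\iota$ interchanges them. The other is that $f_YB$ is a single group algebra containing $kK_Y$ with index 2. Then $\iota$ is the corresponding sign automorphism. In both cases $\iota$ preserves degrees.

*(D2).* Right multiplication by $1_X$ preserves degrees and equals left multiplication by $1_{\sigma^{-1}X}$. So $\sigma$ permutes the idempotents of $B_1$, and hence the blocks. Now compare degrees in $y_X\cdot\mu=(\mu\circ\sigma)y_X$.

*(D3).* In $A$, the element $w_X=\sum_{h\in X}q(h)s_{[h]}$ lies in degree $z_X$. If $\iota X\ne X$, the map $b\mapsto bw_{\iota X}$ is injective on $k^{\iota X}$, and $w_X=(c_X\circ\iota)w_{\iota X}$. So $c_X\circ\iota$ is homogeneous, and (D3) follows using (D1).

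If $\iota X=X$, the kernel of $b\mapsto bw_X$ is a non-zero graded subspace of $k^X$. It therefore contains some $\mu\in M_X$, and then $\mu\circ\iota=-c_X\mu$. Since $\mu\circ\iota=\pm\mu$, the function $c_X$ is constant, and (D3) holds.

So every linear grading comes from a datum. The only choice made was that of the generators $y_X$, so the datum is unique up to (E1).

### Isomorphisms

**Lemma 6.2.** *The weight-preserving automorphisms of $A$ are the maps $a_h\mapsto t(h)a_{\gamma h}$ with $t\in T$ and $\gamma\in\operatorname{Aut}\Gamma$. Hence*
$$\operatorname{Aut}A=\operatorname{Aut}^+A\rtimes(T\rtimes\operatorname{Aut}\Gamma).$$

*Proof.* Such an automorphism permutes the $e_i$. It preserves each $V(\ell)$, by Lemma 5.1 and the description of $V(1)$ above. For $\ell\ge3$ it normalises the diagonal algebra, by (4). For $\ell\le2$ there are no parallel arrows in $V(\ell)$. In both cases it permutes the lines $ka_h$, say $a_h\mapsto t(h)a_{\gamma h}$.

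Arrows with a common source keep a common source, so $\gamma$ commutes with $\iota$. It also commutes with $\sigma$: use $a_ha_{\sigma h}\ne0$ when $\ell(h)\ge2$, and $\sigma h=h$ when $\ell(h)=1$. The remaining relations say that $q_t=q_t\circ\iota$. Since $q_t$ is $\sigma$-invariant, this means $t\in T$. The converse is clear. Finally, $\operatorname{gr}_F$ retracts $\operatorname{Aut}A$ onto this subgroup. ∎

If $\psi$ is an isomorphism between two linear gradings, then so is $\operatorname{gr}_F\psi$. By Lemma 6.2, two linear gradings are therefore isomorphic exactly when their data are related by (E1)–(E3). Together with Proposition 5.3, this proves Theorem B. ∎

**Proof of the Corollary.** Lemma 3.2 shows that $J$ is graded. Each $M_X/k^\times$ is a finite subgroup of $G$, so all blocks are singletons. By (E1) we may take $\varphi=1$. A datum is then a weight satisfying $z_h=z_{\iota h}$, which proves the first assertion.

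Attach to $Q$ one 2-cell for each cycle relation. Weights modulo shifts are conjugacy classes of homomorphisms from the fundamental group of this complex to $G$. Up to homotopy, the complex has one circle for each vertex $v$ of $\Gamma$ and one annulus for each edge. Each boundary of an annulus is attached to the appropriate circle with degree $m_v$.

Apply van Kampen's theorem. The edges of a spanning tree identify all the $c_v^{m_v}$ with one element $z$. Each of the other $r$ edges adds a generator commuting with $z$. This gives $\pi_\Gamma$. ∎

## 7. Proof of Theorem C

Gradings with non-graded radical are described by Theorem A. For them $A_1$ is local, so shifting just conjugates the support. This gives (III).

The remaining gradings on $k[x]/(x^2)$ give (I) with $K=1$. For all other Brauer trees we use Theorem B. A shift acts on a datum by
$$d_X\mapsto n_Xd_Xn_X^{-1},\qquad g_X\mapsto n_Xg_Xn_{\sigma X}^{-1},\qquad\text{where } n_X=n_{\iota X}.$$
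By transitivity, all blocks have the same size $n$.

**The blocks are the orbits of a rotation group.** Suppose $n>1$. The permutations $\sigma,\iota$ define a cover of the sphere branched over at most three points. Its total space is the sphere containing $\Gamma$, and the three fibres are the vertices, the edge midpoints and the centre of the unique face.

The action on blocks defines an intermediate cover $\Sigma$ and a map $S^2\to\Sigma$ of degree $n$. So $\Sigma$ is a sphere. This map is totally ramified at the face centre. By the Riemann–Hurwitz formula, the sum of $n-|\text{fibre}|$ over the other fibres is $n-1$.

Let $r_v$ be the ramification index at a vertex $v$. Since $\ell$ is constant on blocks, $r_vm_v$ is constant on each fibre of vertices. In a ramified fibre of edge midpoints all indices are 2. So in any ramified fibre, every point except possibly the exceptional vertex has index at least 2.

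Such a fibre contributes at least $(n-1)/2$, and at least $n/2$ if it avoids the exceptional vertex. Two such fibres would contribute more than $n-1$. Hence there is exactly one, and it is a single point.

The map $S^2\to\Sigma$ is thus a cyclic cover branched at two points. Its deck group $C\le\operatorname{Aut}\Gamma$ has the blocks as its orbits. Either $C$ fixes a vertex $v_0$, or $n=2$ and $C$ reverses an edge.

The group $\operatorname{Aut}\Gamma$ centralises the full cycle $\rho$, so it is cyclic and $C$ is determined by $n$. The fixed vertex or reversed edge is unique, and so is preserved by $\operatorname{Aut}\Gamma$. All vertices other than $v_0$ are permuted freely by $C$ and have multiplicity 1. When $n=1$, take $v_0$ to be the exceptional vertex.

**A fixed vertex: the invariant.** Fix a block $X_0\subseteq v_0$, and put
$$b=|v_0|/n,\qquad K=d_{X_0}(M_{X_0}),\qquad g=g_{X_0}\cdots g_{\sigma^{b-1}X_0}.$$
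The permutation $\tau=\sigma^b$ is an $n$-cycle on $X_0$. By (D2),
$$d_{X_0}(\mu\circ\tau)=g\,d_{X_0}(\mu)g^{-1}.$$
So $g$ normalises $K$. A base point $h_0\in X_0$ identifies $X_0$ with $\widehat K$. Under this identification $\tau$ becomes $\xi\mapsto\tilde\chi\xi^g$, where $\tilde\chi$ corresponds to $\tau h_0$.

Changing the base point multiplies $\tilde\chi$ by an arbitrary character of the form $\xi^g/\xi$. These are precisely the characters trivial on $C_K(g)$. So $\chi=\tilde\chi|_{C_K(g)}$ is well defined, and every extension of it arises from some base point. The same calculation shows that the transitivity condition in (I) is independent of the extension.

Move (E1) changes $g$ only within $Kg$, and (E2) changes nothing. A shift or a different choice of $X_0$ conjugates the triple $(K,Kg,\chi)$. So does (E3) when it fixes $v_0$. It can move $v_0$ only when $n=m=1$. In that case $g=z_{X_0}$, and all the $z_X$ are conjugate. Hence the conjugacy class of the triple is an invariant of the graded Morita class.

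**A fixed vertex: completeness.** Suppose two data have conjugate triples. By a constant shift, a move (E1) at $X_0$ and a rotation in $C$, we may assume that $K,g,h_0,\tilde\chi$ agree. Since $\tau$ is transitive, the identifications $X_0\cong\widehat K$ agree. So the pairs $(M_{X_0},d_{X_0})$ agree.

Work outwards in the quotient tree $\Gamma/C$. At a vertex other than the image of $v_0$, let $X$ be the block on the edge leading towards $v_0$. The blocks $X,\sigma X,\dots,\sigma^{\ell(X)-1}X$ are distinct. If $q$ is already constant on $\iota X$, then (E1) at $X$ with $\mu=c_X^{-1}$ makes $q$ equal to the same constant on these blocks. We end with $\varphi\in T$, and by (E2) may take $\varphi=1$.

Work outwards again, now shifting at the edges. At $v_0$ we can make the sequence of the $g_X$ equal to $(1,\dots,1,g)$ without shifting at $X_0$. At every other vertex, shifts at its outer edges make the sequence equal to $(1,\dots,1,z)$. Condition (D3) forces $z=g^{nm}$. Conditions (D1) and (D2) now determine every $(M_X,d_X)$ from $(M_{X_0},d_{X_0})$. So the two data have the same normal form.

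**A fixed vertex: existence.** Given a triple, choose a bijection $X_0\to\widehat K$ carrying $\tau$ to the given transitive permutation. This defines $(M_{X_0},d_{X_0})$. Define the rest of the datum by the normal form above.

Condition (D3) holds because every $z_X$ equals $g^{nm}$. Condition (D2) closes up around $v_0$ by construction. Around any other vertex it requires only that $g^{nm}$ centralise $K$, which follows from $\tau^n=1$ on $X_0$. This proves (I).

**A reversed edge.** Here $n=2$, $p\ne2$ and $m=1$. Let $X_0=\{h_0,\iota h_0\}$ be the reversed edge. Its only affine structure consists of the functions $(a,\pm a)$. The image of $d_{X_0}$ is generated by an involution $\kappa$.

Since $c_{X_0}=\pm1$, we have $q|_{X_0}\in M_{X_0}$. A move (E1) therefore makes $q$ constant on $X_0$. The outward normalisation above gives $\varphi=1$ and sequences $(1,\dots,1,z)$, with the same $z$ at every vertex.

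The pair $(\kappa,z)$ determines this datum, and (D1)–(D3) hold exactly when $z$ commutes with $\kappa$. Moreover $z$ is the degree of $w_{X_0}=2s_{[h_0]}$. The group $T\rtimes\operatorname{Aut}\Gamma$ preserves the line $ks_{[h_0]}$, and shifts conjugate $\kappa$ and $z$ simultaneously. So the conjugacy class of the pair is an invariant. This proves (II). ∎

## 8. Proof of Theorem D

Let $T_0\le T$ consist of the functions whose product around every vertex is 1. It is a torus of rank $2|E|-|\mathcal V|$. Conjugation by $S^\times$ gives a subtorus $T_{\rm in}\le T_0$ of rank $|E|-1$. So $T_0/T_{\rm in}\cong(k^\times)^r$.

The map $\operatorname{gr}_F$ sends inner automorphisms into $T_{\rm in}$. By Lemma 6.2,
$$\operatorname{Out}A=O\rtimes\operatorname{Aut}\Gamma,\qquad O=(\operatorname{Aut}^+A\rtimes T)/\operatorname{Inn}A.$$
It remains to compute $O$.

**Vertex automorphisms.** Choose $h_v\in v$ for every vertex, and put $C_v=a_{h_v}^{(|v|)}$. For $\theta\in\mathcal H$ write $\theta_v(x)=x\,u_v(x)$, with $u_v\in k[x]/(x^{m_v})$. Let $\psi_\theta$ send $a_{h_v}$ to $u_v(C_v)a_{h_v}$ and fix $S$ and the other arrows.

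This preserves the zero relations. It multiplies $a_h^{(\ell(h))}$ by $\theta_v'(0)^{m_v}$ for $h\in v$, so it preserves the cycle relations too. Since $\psi_\theta(C_v)=C_vu_v(C_v)$, we obtain an action of $\mathcal H$. It commutes with $T_0$, and the image of $T_0\times\mathcal H$ contains $T$.

**Face automorphisms.** Assume $|E|\ge3$ in this part, since otherwise $f=0$. Call $h$ *short* if $\rho^2h=h$, equivalently $\sigma\rho h=\iota h$. A short half-edge is not fixed by $\sigma$. Also, if $\ell(h)=2$, then $h$ and $\sigma h$ are not both short. If either statement failed, $\{h,\sigma h,\iota h,\iota\sigma h\}$ would be all of $H$.

Let $W\cong k^f$ be the span of the derivations (ii)–(iv). For $\delta\in W$, the substitution $a_h\mapsto a_h+\delta(a_h)$ is an automorphism $w_\delta$, by the check in Section 5 applied to each face. Moreover,
$$\delta(a_h)a_{\sigma h}=a_h\delta(a_{\sigma h})=\delta(a_h)\delta(a_{\sigma h})=0.$$
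The first two products vanish by the zero relations. If the third were non-zero, weights would force $\ell(\rho h)=\ell(\rho\sigma h)=2$. Both $\rho\sigma h$ and $\sigma(\rho\sigma h)=\rho h$ would then be short, which is impossible.

So $w_\delta$ fixes all paths of length at least 2. If $h$ is short and $a_{\rho h}^*$ is a single arrow, that arrow is not short, so it is fixed too. Hence $w_\delta w_{\delta'}=w_{\delta+\delta'}$.

An element $\psi$ of $T_0\times\mathcal H$ sends each arrow to a multiple of itself plus longer paths. It multiplies each $s_i$, and each $a_h^*$ with $h$ short, by a scalar. So $\psi w_\delta\psi^{-1}$ adds to each arrow a combination of the same paths as $w_\delta$ does. For a bigon, the relation $a_ha_{\rho h}=0$ forces the two coefficients to remain opposite. Thus $\psi$ normalises $\{w_\delta\}$, and we obtain a homomorphism
$$W\rtimes\big((T_0/T_{\rm in})\times\mathcal H\big)\longrightarrow O.\tag{5}$$

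**Surjectivity.** The difference $D_{h,j}-D_{\sigma h,j}$ is inner, given by the cycle $a_{\sigma h}^{(j|v|)}$. By Lemma 5.2, the leading term of any element of $\operatorname{Aut}^+A$ is therefore a combination of an inner derivation, the $D_{h_v,j}$ and an element of $W$. We can cancel it using inner automorphisms, the $\psi_\theta$ and the $w_\delta$. Induction on the weight shows that (5) is onto.

**Injectivity.** The $D_{h_v,j}$ and the derivations (ii)–(iv), taking one derivation (ii) for each bigon, are linearly independent modulo inner derivations. To see this, let $D(a)=au-ua$, where $u\in J$ centralises $S$. The following quantities vanish, and they detect all the coefficients.

- For each $v$ and $j$, the sum over $h\in v$ of the coefficients of $a_h^{(j|v|+1)}$ in $D(a_h)$. This sum telescopes.
- For short $h$, the coefficient of $a_{\rho h}^*$ in $D(a_h)$. This path neither begins nor ends with $a_h$.
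- For a monogon $\{h\}$, the coefficient of $s_{[h]}$ in $D(a_h)$. The symmetrising form vanishes on commutators.

Next, a non-trivial inner automorphism in $\operatorname{Aut}^+A$ has inner leading term. It is conjugation by some $u\in1+J$. If the lowest-weight component $u_t$ of $u-1$ is central, replace $u$ by $u(1+u_t)^{-1}$. After finitely many steps $u_t$ is not central, and the leading term is $[u_t,-]$.

Now suppose $w_\delta t\psi_\theta$ is inner, with $t\in T_0$. Applying $\operatorname{gr}_F$ gives $\theta_v'(0)=1$ for all $v$, and $t\in T_{\rm in}$. So $w_\delta\psi_\theta$ is an inner element of $\operatorname{Aut}^+A$. It sends $a_h$ to $\psi_\theta(a_h)+\delta(a_h)$.

Unless $\delta=0$ and $\theta=1$, its leading term is a non-zero combination of the $D_{h_v,j}$ and elements of $W$. Such a combination is not inner, a contradiction. So (5) is an isomorphism. ∎
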